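\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\tworesp}{\natural\mathrm{2res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The non-relativistic limit of Klein--Gordon]{The non-relativistic limit of the Klein--Gordon equation: Uniform estimates from one commutator}
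\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35L05. Secondary 35B25, 35Q40, 35S05.}

\begin{document}

\begin{abstract}
Hassell, Jia, Sussman and Vasy proved that the advanced, retarded, Feynman and anti-Feynman inverses of an asymptotically Minkowski Klein--Gordon operator are bounded, uniformly in the speed of light, on a scale of variable-order Sobolev spaces. We give a short proof of their theorem. A single H\"ormander metric takes the place of their three pseudodifferential calculi. A single explicit commutant takes the place of the elliptic, propagation and radial point estimates. The remaining error term is removed by compactness and an elementary uniqueness lemma for the Schr\"odinger equation. The proof also dispenses with the two technical conditions that they impose on the variable order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

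This paper concerns the behavior as $c\to\infty$ of the Klein--Gordon equation
\begin{equation}
Pu=f,\qquad P\approx P_0=-c^{-2}\partial_t^2+\Delta_x-c^2,\qquad \Delta_x=\textstyle\sum_{j=1}^d\partial_{x_j}^2,
\end{equation}
on $\R^{1+d}$, $d\geq1$. The operator $P$ differs from $P_0$ by metric and lower-order terms that decay in spacetime; see \S\ref{sec:operator}. Hassell, Jia, Sussman and Vasy \cite{HJSV} found norms in which the four distinguished inverses of $P$ remain bounded in this limit. Our purpose is to give a simpler proof of that result. For applications, and for the history of the non-relativistic limit, see their companion paper \cite{HJSV2}.

The proof has three ingredients:
\begin{itemize}
\item one metric on phase space, which covers all frequency regimes and to which the textbook Weyl calculus applies;
\item one global commutant, given by a formula and adapted to the free operator $P_0$;
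\item a mass estimate for frequency-truncated solutions of the Schr\"odinger equation.
\end{itemize}

Write $z=(t,x)$ and $h=1/c$, and let $\zeta=(\tau,\xi)$ be dual to $z$. The phase space of \cite{HJSV} is a product
\[
{}^{\tworesp}\overline{T}^*\bbM=\bbM\times\bbF .
\]
Here $\bbM$ is the radial compactification of spacetime, and $\bbF$ is a compactification of the space of $(\zeta,h)$ in which the frequencies $(\pm c^2,0)$ are resolved at $h=0$. The associated Sobolev spaces $H_{\tworesp}^{m,\s,\ell;0,0}$ have a differential order $m$, a variable order $\s$ of spacetime decay, and an order $\ell$ at the natural frequency scale $|\tau|\sim c^2$, $|\xi|\sim c$. For each $c$ they are the usual weighted spaces $H_{\mathrm{sc}}^{m,\s(c)}$, with norms that depend on $c$. The definitions are recalled in \S\ref{subsec:compare}. Set
\[
\mathcal{Y}^{m,\s,\ell}=H_{\tworesp}^{m,\s,\ell;0,0},\qquad
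\mathcal{X}^{m,\s,\ell}=\{u\in \mathcal{Y}^{m,\s,\ell}:Pu\in\mathcal{Y}^{m-1,\s+1,\ell-1}\}.
\]
The characteristic set of $P$ has two components, and each contains two radial sets (\S\ref{subsec:flow}).

\begin{theorem}\label{thm:main}
Let $P$ be as in \S\ref{subsec:assumptions} and let $m,\ell\in\R$. Suppose that $\s\in C^\infty({}^{\tworesp}\overline{T}^*\bbM;\R)$ has the following properties on each component of the characteristic set:
\begin{itemize}
\item $\s$ is monotonic along the Hamiltonian flow over spacetime infinity;
\item $\s>-1/2$ on one radial set, and $\s<-1/2$ on the other.
\end{itemize}
Then there are $c_0,C>0$ such that, for all $c>c_0$, the map $P:\mathcal{X}^{m,\s,\ell}\to\mathcal{Y}^{m-1,\s+1,\ell-1}$ is invertible and
\begin{equation}\label{eq:main}
\|u\|_{H_{\tworesp}^{m,\s,\ell;0,0}}\leq C\|Pu\|_{H_{\tworesp}^{m-1,\s+1,\ell-1;0,0}},\qquad u\in\mathcal{X}^{m,\s,\ell}.
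\end{equation}
\end{theorem}

The direction of monotonicity is chosen independently on the two components, and this gives the four inverses.

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Thm.~1.1]{HJSV}. That theorem asks for monotonicity in a neighborhood of the whole characteristic set. It also requires that $\s$ be constant near the radial sets and that $|\sH_p\s|^{1/2}$ be smooth, where $\sH_p$ is the rescaled Hamiltonian vector field. Its authors predicted that the last two conditions could be removed with a sharp G{\aa}rding inequality, and that is how we remove them. We do not reprove the microlocalized estimates that \cite{HJSV} supplies for use in \cite{HJSV2}.
\end{remark}

\begin{remark}
The only earlier proof of the theorem known to us is that of \cite{HJSV}. We use the definitions of that paper and none of its results. The following ideas come from earlier work.
\begin{itemize}
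\item Radial point estimates are due to Melrose \cite{Melrose}, and the Fredholm framework built on them to Vasy \cite{Vasy13,Vasy18}. Gell-Redman, Gomes and Hassell \cite{GGH} adapted it to the Schr\"odinger equation. For a different approach to the Feynman inverse at fixed $c$, see G\'erard and Wrochna \cite{GW}.
\item Encoding a variable order in one global escape function goes back to Faure and Sj\"ostrand \cite{FS}.
\item The function $\theta$ below, the identity for its derivative, and the use of an exponential of $\theta$ in the weight appear in Nakamura and Taira \cite[\S3.2]{NT}, for a fixed operator and outside a compact set.
\item That the Schr\"odinger operators should control the last error term, and that their injectivity rests on a Gr\"onwall bound for the mass, we learned from \cite[\S5.3, App.~B]{HJSV}.
\item Proving a uniform estimate by contradiction and a weak limit is a standard device; see for instance Burq \cite{Burq}.
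\end{itemize}
\end{remark}

\subsection{The two scales and the commutant}

Near the frequencies $(\pm c^2,0)$, the operator $P$ resembles a Schr\"odinger operator. Elsewhere it resembles a semiclassical Klein--Gordon operator. One function $\lambda$ measures frequency in both regimes: up to constants, $\lambda^2=|\nabla p_0|^2+|p_0|$, where $p_0$ is the symbol of $P_0$. Using $\lambda$ in the symbol estimates leaves no calculi to glue, and lets us treat both components of the characteristic set together.

Let $\omega$ be the unit direction of free propagation, and let $\theta=\omega\cdot z/\ang{z}$. The radial sets lie at $\theta=\pm1$. On the characteristic set, the derivative of $\log(\ang{z}^{2\s+1}e^{-2K\theta})$ along $\ang{z}\,\omega\cdot\partial_z$ is
\[
(2\s+1)\theta+2\big(\ang{z}\,\omega\cdot\partial_z\s\big)\log\ang{z}-2K(1-\theta^2).
\]
The threshold condition makes the first term negative near $\theta=\pm1$. Monotonicity controls the second term. For large $K$, the third term dominates everywhere else. The commutator with $P-P_0$ is an error term, so the perturbed flow plays no role.

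The resulting estimate has a remainder in a weak norm. If it could not be dropped, we would obtain a nonzero solution of a limiting Schr\"odinger equation. The same commutator estimate, with other weights, shows that the bounded-frequency parts of this solution lose their mass in one time direction. That forces the solution to vanish. This step needs no Fredholm theory, module regularity or scattering data for the Schr\"odinger operator.

\subsection{Outline of the paper}
\begin{itemize}
\item \S\ref{sec:calculus} sets up the calculus and identifies its norms with those of \cite{HJSV}.
\item \S\ref{sec:operator} states the assumptions on $P$.
\item \S\ref{sec:dynamics} constructs the weights.
\item \S\ref{sec:estimates} proves the estimates and Theorem~\ref{thm:main}.
\item Appendix~\ref{app:notation} lists notation, and Appendix~\ref{app:schr} proves the uniqueness lemma.
\end{itemize}
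Throughout, $0<h\leq h_1$ for a small fixed $h_1\leq 1/2$. Constants, including those in $\lesssim$, $\asymp$ and symbol estimates, are independent of $h$. A norm without a subscript is that of $L^2(\R^{1+d})$, and $D=-i\partial$.

\section{Development of the calculus}\label{sec:calculus}

\subsection{Frequency weights and symbols}

Put
\[
\zeta_\natural=(\tau_\natural,\xi_\natural)=(h^2\tau,h\xi),\qquad \zeta^\pm=(\tau\mp c^2,\xi),\qquad p_0=h^2\tau^2-|\xi|^2-c^2,
\]
and define
\begin{equation}\label{eq:lambda}
\lambda=\Big(\big(1+(1+h^2)|\xi|^2\big)^2+p_0^2\Big)^{1/4},\qquad
\mu=\big(1+h^2(\lambda^2-1)\big)^{1/2},\qquad \nu=\lambda^2/\mu .
\end{equation}
Then $1\leq\mu\leq\lambda\leq\nu\leq\lambda^2$ and $h\lambda\leq\mu\leq1+h\lambda$. Moreover
\[
\lambda^2\asymp 1+|\xi|^2+|h^2\tau^2-c^2|,\qquad |h^2\tau^2-c^2|=\big||\tau|-c^2\big|\,(1+|\tau_\natural|),
\]
from which
\begin{equation}\label{eq:sizes}
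\mu\asymp\ang{\zeta_\natural},\qquad \lambda\lesssim\min_\pm\ang{\zeta^\pm}\lesssim\lambda^2 .
\end{equation}

For a positive function $w(z,\zeta,h)$, write $a\in S_\delta(w)$ if, for all $\alpha,j,\alpha'$,
\begin{equation}\label{eq:symbol}
|\partial_z^\alpha\partial_\tau^j\partial_\xi^{\alpha'}a|\leq C_{\alpha j\alpha'}\,w\,\ang{z}^{\delta(|\alpha|+j+|\alpha'|)-|\alpha|}\,\nu^{-j}\lambda^{-|\alpha'|}.
\end{equation}
The inequalities $h\lambda\leq\mu$, $h^2\nu\leq\mu$, $h\nu\leq\lambda$ and $\nu|\tau_\natural|\lesssim\lambda^2$ give
\[
\zeta_\natural\in S_0(\mu),\qquad \xi\in S_0(\lambda),\qquad p_0\in S_0(\lambda^2).
\]
By the chain rule, $\lambda\in S_0(\lambda)$, $\mu\in S_0(\mu)$ and $\nu\in S_0(\nu)$.

We abbreviate $S(w)=S_{1/8}(w)$ and $\varrho=\ang{z}\lambda$. A \emph{weight} is a positive function $w\in S(w)$ such that $\varrho^{-k}\lesssim w\lesssim\varrho^k$ for some $k$. A family of weights is \emph{uniform} if the constants in these conditions are common to the family. Products and real powers of weights are weights. If $\s\in S_0(1)$ is real, then
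\begin{equation}\label{eq:w}
w_{m,\s,\ell}=\ang{z}^{\s}\lambda^\ell\mu^{m-\ell}
\end{equation}
is a weight, because each derivative costs at most a factor $1+\log\ang{z}\lesssim\ang{z}^{1/8}$.

\subsection{The composition law}

The classes $S(w)$ are H\"ormander's classes for the metric
\[
G=\ang{z}^{1/4}\Big(\frac{|dz|^2}{\ang{z}^2}+\frac{d\tau^2}{\nu^2}+\frac{|d\xi|^2}{\lambda^2}\Big).
\]
Its symplectic dual and its Planck function $\hbar=\sup(G/G^\sigma)^{1/2}$ are
\[
G^\sigma=\ang{z}^{-1/4}\big(\nu^2dt^2+\lambda^2|dx|^2+\ang{z}^2|d\zeta|^2\big),\qquad \hbar=\ang{z}^{-3/4}\lambda^{-1}\leq\varrho^{-3/4}\leq1 .
\]

\begin{lemma}\label{lem:metric}
The metric $G$ is slowly varying and temperate, and each weight is $G$-continuous and temperate. The constants are uniform in $h$ and over uniform families of weights.
\end{lemma}

\begin{proof}
The logarithms of $\ang{z}$, $\lambda$, $\nu$ and of a weight $w$ have differentials of bounded $G$-length. A continuity argument along the segment from $X$ to $Y$ gives $c_1>0$ such that these four functions change by bounded factors when $G_X(X-Y)\leq c_1$.

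If instead $G_X(X-Y)>c_1$, then $\Gamma:=G_X^\sigma(X-Y)\geq c_1\hbar(X)^{-2}\geq c_1\varrho(X)$. It follows that $|X-Y|^2\leq\varrho(X)^{1/4}\Gamma\lesssim\Gamma^2$. Since $\ang{z}$ and $\lambda$ are uniformly Lipschitz, $\varrho(Y)\lesssim\Gamma^2$. Hence the four functions and their reciprocals are bounded by a power of $\Gamma$ at both $X$ and $Y$.
\end{proof}

Let $\Op$ be the Weyl quantization, let $\Psi(w)=\Op S(w)$, and let $\{a,b\}=\partial_\zeta a\cdot\partial_zb-\partial_za\cdot\partial_\zeta b$. By Lemma~\ref{lem:metric}, the following standard facts apply \cite[Thms.~18.5.4, 18.5.10, 18.6.2, 18.6.3, 18.6.7]{Hormander}.
\begin{enumerate}[label=(W\arabic*)]
\item If $a\in S(w_1)$ and $b\in S(w_2)$, then $\Op(a)\Op(b)=\Op(a\#b)$, where $a\#b\sim ab+\frac1{2i}\{a,b\}+\cdots$. The terms are bidifferential expressions in $a$ and $b$, and the remainder after $j$ terms lies in $S(w_1w_2\hbar^j)$.
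\item Left quantization gives the same classes $\Psi(w)$, and its composition expansion has the same properties.
\item Elements of $\Psi(w)$ act continuously on $\calS$ and $\calS'$. Elements of $\Psi(1)$ are bounded on $L^2$.
\item (Sharp G{\aa}rding.) If $0\leq a\in S(1/\hbar)$, then $\ang{\Op(a)u,u}\geq-C\|u\|^2$ for $u\in\calS$.
\end{enumerate}
Each bound depends only on the constants in Lemma~\ref{lem:metric} and on finitely many seminorms; see also \cite{Deng}. The bounds are therefore uniform in $h$ and over uniform families of weights.

\subsection{Sobolev norms}

The operator $Z_N=\lambda(D)^{-N}\ang{z}^{-N}\in\Psi(\varrho^{-N})$ has its inverse in $\Psi(\varrho^N)$. For a weight $w$, take $N$ with $\varrho^{-N}\lesssim w$ and set
\[
\|u\|_w=\|\Op(w)u\|+\|Z_Nu\|.
\]

\begin{lemma}\label{lem:sobolev}
For weights $w,w_1,w_2$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $A\in\Psi(w_1)$, then $\|Au\|_w\lesssim\|u\|_{ww_1}$;
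\item if $A\in\Psi(w_1w_2)$, then $|\ang{Au,v}|\lesssim\|u\|_{w_1}\|v\|_{w_2}$ for $u,v\in\calS$;
\item if $0\leq a\in S(w^2/\hbar)$, then $\ang{\Op(a)u,u}\geq-C\|u\|_w^2$ for $u\in\calS$.
\end{enumerate}
In particular, different choices of $N$, and comparable weights, give equivalent norms.
\end{lemma}

\begin{proof}
We have $\Op(1/w)\Op(w)=1-R$ with $R\in\Psi(\hbar)$. For large $k$,
\begin{equation}\label{eq:parametrix}
1=E_1\Op(w)+E_2Z_N,\qquad E_1=\sum_{j<k}R^j\Op(1/w),\qquad E_2=R^kZ_N^{-1},
\end{equation}
with $E_1,E_2\in\Psi(1/w)$. Thus $\|Au\|\lesssim\|u\|_w$ for every $A\in\Psi(w)$, which gives (a). For (b), apply \eqref{eq:parametrix} with the weight $w_2$ to $v$, and note that $E_j^*A\in\Psi(w_1)$. For (c), note that $\Op(a)-\Op(w)\Op(a/w^2)\Op(w)\in\Psi(w^2)$, and use (W4) and (b).
\end{proof}

\subsection{Relation to the twice-resolved spaces}\label{subsec:compare}

This subsection only matches our norms with the definitions in \cite[\S\S2.3, 2.7, 2.10]{HJSV}.

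Away from the two points $\zeta_\natural=(\pm1,0)$, $h=0$, the compact space $\bbF$ is $\overline{\R^{1+d}_{\zeta_\natural}}\times[0,h_1]$. Those two points are blown up parabolically. Near the resulting faces $\mathrm{pf}_\pm$, the smooth structure is generated by
\[
r^{-1},\quad hr,\quad \xi/r,\quad (\tau\mp c^2)/r^2,\qquad\text{where } r=\big(1+(\tau\mp c^2)^2+|\xi|^4\big)^{1/4}.
\]
Near $\mathrm{pf}_\pm$ we have $\lambda\asymp r$ and $\nu\asymp r^2$. Applying $r\partial_\xi$ and $r^2\partial_\tau$ to the generators shows that these vector fields are smooth and tangent to the boundary. Away from $\mathrm{pf}_\pm$ we have $\lambda\asymp c\mu$ and $\nu\asymp c^2\mu$, and $\ang{\zeta_\natural}\partial_{\zeta_\natural}$ is smooth and tangent to the boundary. So is $\ang{z}\partial_z$, everywhere. Consequently
\[
C^\infty(\bbM\times\bbF)\subset S_0(1).
\]
The defining functions of spacetime infinity, fiber infinity and the natural face are comparable to $\ang{z}^{-1}$, $\mu^{-1}$ and $\mu/\lambda$. The orders $(m,\s,\ell;0,0)$ thus correspond to the weight \eqref{eq:w}.

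The norm in \cite{HJSV} is assembled from two calculi, in each of which only one of the two points is blown up. To describe them, replace $\lambda$ by
\[
\lambda_\pm=\Big(\big(1+|\xi|^2+h^2(\tau\mp c^2)^2\big)^2+(\tau\mp c^2)^2\Big)^{1/4},
\]
and define $\mu_\pm,\nu_\pm$ from $\lambda_\pm$ as in \eqref{eq:lambda}. The symbol estimates for these functions, Lemma~\ref{lem:metric} and (W1)--(W4) hold with the same proofs. Call the resulting operator classes $\Psi_\pm(\cdot)$. We have $\mu_\pm\asymp\mu$ and $\lambda\lesssim\lambda_\pm$. Let $\calB_\mp$ be a small fixed ball about $\zeta_\natural=(\mp1,0)$. Then $\lambda_\pm\asymp\lambda$ outside $\calB_\mp$, while $\lambda_\pm\asymp1/h$ inside it. Say that an operator is \emph{negligible on} $\calB_\mp$ if its left symbol and all derivatives are $O(h^k\ang{z}^{-k})$ there, for every $k$.

After the modulations $e^{\pm ic^2t}$ are moved onto the operators, the definition reads
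\begin{equation}\label{eq:theirnorm}
\|u\|_{H_{\tworesp}^{m,\s,\ell;0,0}}=\sum_\pm\big(\|\Lambda_\pm Q_\pm u\|+\|R_\pm Q_\pm u\|\big).
\end{equation}
The symbols in \cite{HJSV} are defined by regularity under boundary-tangent vector fields, with an arbitrarily small loss in $\ang{z}$. By the description of those vector fields above, the operators in \eqref{eq:theirnorm} have the following properties.
\begin{itemize}
\item $Q_++Q_-=1$, and $Q_\pm\in\Psi_\pm(1)$ is negligible on $\calB_\mp$.
\item $\Lambda_\pm\in\Psi_\pm(w_\pm)$, where $w_\pm=\ang{z}^{\s_\pm}\lambda_\pm^\ell\mu_\pm^{m-\ell}$ and the order $\s_\pm$ agrees with $\s$ outside $\calB_\mp$.
\item $\tilde\Lambda_\pm\Lambda_\pm+R_\pm=1$, where $\tilde\Lambda_\pm\in\Psi_\pm(1/w_\pm)$ and $R_\pm\in\Psi_\pm((\ang{z}\lambda_\pm)^{-k})$ for all $k$.
\end{itemize}

\begin{proposition}\label{prop:norms}
The norm \eqref{eq:theirnorm} is equivalent to $\|u\|_w$ with $w=w_{m,\s,\ell}$, uniformly in $h$.
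\end{proposition}

\begin{proof}
The Planck function of $\Psi_\pm$ is $O(h\ang{z}^{-3/4})$ on $\calB_\mp$. By (W2), a product in $\Psi_\pm$ is therefore negligible on $\calB_\mp$ if one of its factors is. Also, $w_\pm\asymp w$ outside $\calB_\mp$. Hence an operator in $\Psi_\pm(w_\pm)$ that is negligible on $\calB_\mp$ lies in $\Psi(w)$, and likewise for the reciprocal weights.

It follows that $\Lambda_\pm Q_\pm,R_\pm Q_\pm\in\Psi(w)$, so \eqref{eq:theirnorm} is $\lesssim\|u\|_w$. For the converse, let $\tilde Q_\pm=(3-2Q_\pm)Q_\pm$. Since $Q_-=1-Q_+$, we have $\tilde Q_+Q_++\tilde Q_-Q_-=1$. Inserting $1=(1+R_\pm)\tilde\Lambda_\pm\Lambda_\pm+R_\pm^2$ gives
\[
u=\sum_\pm\Big(\big[\tilde Q_\pm(1+R_\pm)\tilde\Lambda_\pm\big]\Lambda_\pm Q_\pm u+\big[\tilde Q_\pm R_\pm\big]R_\pm Q_\pm u\Big).
\]
The bracketed operators lie in $\Psi(1/w)$, so Lemma~\ref{lem:sobolev}(a) completes the proof.
\end{proof}

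\section{The operator}\label{sec:operator}

\subsection{Assumptions}\label{subsec:assumptions}

Let $S^{-k}$ be the space of functions on $\R^{1+d}$ with $|\partial^\alpha a|\leq C_\alpha\ang{z}^{-k-|\alpha|}$ for all $\alpha$. With $y=(ct,x)$, let
\begin{gather*}
g=-c^2dt^2+|dx|^2+h^2\sum_{j,k=0}^d\gamma_{jk}\,dy^jdy^k,\\
P=\square_g-c^2+i\beta h^2\partial_t+iB\cdot\partial_x+W,
\end{gather*}
where $\square_g=|g|^{-1/2}\partial_j|g|^{1/2}g^{jk}\partial_k$. We assume:
\begin{itemize}
\item $\gamma_{jk},\beta,B_j,W\in C^\infty([0,h_1]_h;S^{-1})$, and $(\gamma_{jk})$ is real and symmetric;
\item $\Im\beta,\Im B_j,\Im W\in C^\infty([0,h_1]_h;S^{-2})$, and $\Im B|_{h=0}=0$.
\end{itemize}
These are the assumptions of \cite[\S3]{HJSV}, except that we do not require classical symbols or non-trapping.

\subsection{The symbol and the limiting operators}

Let $D_\natural=(h^2D_t,hD_x)=hD_y$ and $B^0=B|_{h=0}$. In the coordinates $y$, the inverse metric differs from the flat one by $h^2$ times a real matrix in $S^{-1}$. Also $\partial_y\log|g|\in h^2S^{-2}$. Therefore
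\begin{equation}\label{eq:form}
P=P_0+\sum_{|\alpha|\leq2}a_\alpha D_\natural^\alpha-B^0\cdot D_x,
\end{equation}
where we have put $B-B^0=O(h)$ into the $a_\alpha$. The coefficients satisfy
\begin{equation}\label{eq:coeff}
\begin{gathered}
a_\alpha\in C^0([0,h_1];S^{-1}),\qquad \Im a_\alpha\in C^0([0,h_1];S^{-2}),\\
a_\alpha\text{ is real for }|\alpha|=2,\qquad B^0\in S^{-1}\text{ is real}.
\end{gathered}
\end{equation}
The estimates below use only \eqref{eq:form} and \eqref{eq:coeff}. The formal $L^2$-adjoint $P^*$ has the same form, since derivatives of the coefficients lie in $S^{-2}$.

\begin{lemma}\label{lem:P}
The Weyl symbol of $P$ is $p=p_0+p_1$, with
\begin{equation}\label{eq:p1}
p_1\in S_0(\ang{z}^{-1}\lambda\mu),\qquad \Im p_1\in S_0(\ang{z}^{-2}\mu).
\end{equation}
As $h\to0$, the coefficients of $P_\pm=e^{\mp ic^2t}Pe^{\pm ic^2t}$ converge in $S^0$ to those of
\begin{equation}\label{eq:N}
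\calN_\pm=\pm2D_t+\Delta_x-B^0\cdot D_x+V_\pm,
\end{equation}
where $V_\pm\in S^{-1}$ and $\Im V_\pm\in S^{-2}$.
\end{lemma}

\begin{proof}
The symbol $p_1$ equals $\sum a_\alpha\zeta_\natural^\alpha-B^0\cdot\xi$ plus terms in which a coefficient is differentiated. The latter lie in $S_0(\ang{z}^{-2}\mu)$. This gives \eqref{eq:p1}, because $\mu\leq\lambda$. Conjugation turns $P_0$ into $\pm2D_t+h^2D_t^2+\Delta_x$, and $D_\natural$ into $(\pm1+h^2D_t,hD_x)$. This gives \eqref{eq:N}, with $V_\pm=\sum_{j=0}^2(\pm1)^ja_{(j,0,\dots,0)}|_{h=0}$.
\end{proof}

\section{Classical dynamics}\label{sec:dynamics}

\subsection{The characteristic set and the flow}\label{subsec:flow}

Let $\Sigma=\{p_0=0\}=\Sigma_+\cup\Sigma_-$, where $\Sigma_\pm$ is the set of $(z,\zeta,h)$ with $\tau_\natural=\pm\ang{\xi_\natural}$. The free Hamiltonian vector field is
\[
H_{p_0}=2(h^2\tau,-\xi)\cdot\partial_z .
\]
Our choice of $\lambda$ gives $|(h^2\tau,-\xi)|=\lambda$ on $\Sigma$.

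Given signs $\varsigma_+,\varsigma_-$, choose a smooth $\varsigma_0:\R\to[-1,1]$ equal to $\varsigma_\pm$ on $\pm[1/2,\infty)$. Put $\varsigma=\varsigma_0(\tau_\natural/\ang{\zeta_\natural})$. Then $\varsigma=\varsigma_\pm$ on $\Sigma_\pm$, where $\tau_\natural/\ang{\zeta_\natural}=\pm2^{-1/2}$. Define
\begin{equation}
\omega=\varsigma\lambda^{-1}(h^2\tau,-\xi),\qquad \theta=\frac{\omega\cdot z}{\ang{z}},\qquad \sH=\ang{z}\,\omega\cdot\partial_z=\frac{\varsigma\ang{z}}{2\lambda}H_{p_0}.
\end{equation}
The functions $\varsigma,\omega,\theta$ lie in $S_0(1)$. On $\Sigma$ we have $|\omega|=1$, and hence
\begin{equation}\label{eq:theta}
\sH\log\ang{z}=\theta,\qquad \sH\theta=1-\theta^2\geq\ang{z}^{-2}.
\end{equation}

Since $p_1$ decays in $z$, the operators $P$ and $P_0$ have the same characteristic set and the same rescaled flow over spacetime infinity $\partial\bbM=\mathbb{S}^d$. There, at a fixed frequency on $\Sigma_\pm$, the flow is that of $\sH$ up to a nonzero factor. It fixes the points $-\omega,\omega\in\mathbb{S}^d$, and every other trajectory of $\sH$ runs from $-\omega$ to $\omega$. The two radial sets of the component are the closures in $\bbM\times\bbF$ of these two families of fixed points. Changing the sign $\varsigma_\pm$ exchanges their roles.

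\begin{lemma}\label{lem:order}
Let $\s$ be as in Theorem~\ref{thm:main}. For a suitable choice of $\varsigma_\pm$, there are $C,\epsilon_0>0$ such that, on $\Sigma$,
\begin{equation}\label{eq:order}
\sH\s\leq C\ang{z}^{-1},\qquad\text{and}\qquad (2\s+1)\theta\leq-2\epsilon_0\ \text{ wherever }1-\theta^2\leq\epsilon_0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\varsigma_\pm$ so that $\omega$ points to the radial set on which $\s<-1/2$. Monotonicity then means that $\sH\s\leq0$ over $\partial\bbM$. The components of $\ang{z}\partial_z\s$ are smooth on the compact space $\bbM\times\bbF$. They therefore differ by $O(\ang{z}^{-1})$ from their boundary values in the direction of $z$, at the same $(\zeta,h)$. This proves the first inequality.

By compactness, $|\s+1/2|$ is bounded below on the radial sets. If $1-\theta^2$ is small, then $z/\ang{z}$ is close to $(\operatorname{sgn}\theta)\,\omega$. The second inequality follows from the uniform continuity of $\s$.
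\end{proof}

\subsection{Escape weights}

Call a weight $w$ an \emph{escape weight}, for the signs $\varsigma_\pm$, if there is $\epsilon>0$ such that
\begin{equation}\label{eq:escape}
\sH\log(\ang{z}w^2)\leq-\epsilon\quad\text{on }\Sigma .
\end{equation}
A uniform family of escape weights is also required to have a common $\epsilon$. For any weight, write
\[
w'=\ang{z}\lambda^{-1}w,\qquad\text{so that}\qquad w'_{m,\s,\ell}=w_{m-1,\s+1,\ell-1}.
\]

\begin{proposition}\label{prop:escape}
If $\s\in S_0(1)$ is real and satisfies \eqref{eq:order}, then $w=e^{-K\theta}w_{m,\s,\ell}$ is an escape weight for large $K$.
\end{proposition}

\begin{proof}
The field $\sH$ annihilates functions of $\zeta$. By \eqref{eq:theta} and \eqref{eq:order}, on $\Sigma$,
\[
\sH\log(\ang{z}w^2)\leq(2\s+1)\theta+2C\ang{z}^{-1}\log\ang{z}-2K(1-\theta^2).
\]
Choose $\eta\in(0,\epsilon_0]$ so small that the middle term is at most $\epsilon_0$ when $\ang{z}^{-2}\leq\eta$. Where $1-\theta^2\leq\eta$, the right side is at most $-\epsilon_0$, by \eqref{eq:theta} and \eqref{eq:order}. Elsewhere it is at most $C'-2K\eta$, with $C'$ independent of $K$.
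\end{proof}

\begin{lemma}\label{lem:operations}
Let $w$ and $\tilde w$ be escape weights for the same signs.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functions $w_k=(\tilde w^{-1}+k^{-1}w^{-1})^{-1}$, $k\geq1$, form a uniform family of escape weights.
\item The weight $1/w'$ is an escape weight for the opposite signs.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $1/w_k$ is a positive combination of $1/\tilde w$ and $1/w$, so it lies in $S(1/w_k)$ uniformly. Also $\frac12\min(w,\tilde w)\leq w_k\leq\tilde w$. Finally, $\sH\log w_k$ is a pointwise convex combination of $\sH\log\tilde w$ and $\sH\log w$.

(b) We have $\ang{z}(1/w')^2=\lambda^2/(\ang{z}w^2)$, and changing the signs replaces $\sH$ by $-\sH$ on $\Sigma$.
\end{proof}

\section{Uniform estimates}\label{sec:estimates}

\subsection{The commutator estimate}

\begin{proposition}\label{prop:commutator}
Let $w$ be an escape weight and let $N\in\R$. There are $C,h_0>0$ such that
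\begin{equation}\label{eq:commutator}
\|u\|_w\leq C\big(\|Pu\|_{w'}+\|Z_Nu\|\big),\qquad u\in\calS,\quad h<h_0 .
\end{equation}
The same $C$ and $h_0$ serve for a uniform family of escape weights.
\end{proposition}

\begin{proof}
We may assume that $N$ is large. Set
\[
e=\sH\log(\ang{z}w^2)\in S(\ang{z}^{1/8}),\qquad \sfp=p_0/\lambda^2\in S(1),\qquad \kappa=\ang{z}^{-1/8}(\mu/\lambda)^{1/2}.
\]

\emph{Step 1: positivity on all of phase space.} Given $(z,\tau,\xi)$, let $(z,\tau',\xi)$ be a point of $\Sigma$ with $\tau\tau'\geq0$. Since $p_0=h^2(\tau^2-\tau'^2)$,
\[
|\tau-\tau'|=\frac{|p_0|}{|\tau_\natural|+\ang{\xi_\natural}}\lesssim\nu|\sfp| .
\]
We have $|\partial_\tau\nu|\lesssim1$, so $\nu$ varies by at most a factor of $2$ between $\tau$ and $\tau'$ when $|\sfp|$ is small. In that case \eqref{eq:escape} and $|\partial_\tau e|\lesssim\ang{z}^{1/4}/\nu$ give
\[
e\leq-\epsilon+C\ang{z}^{1/4}|\sfp| .
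\]
When $|\sfp|$ is bounded below, the same inequality follows from $|e|\lesssim\ang{z}^{1/8}$. Hence, for a large constant $M$,
\begin{equation}\label{eq:positive}
M\ang{z}^{1/2}\sfp^2-e\geq\epsilon/2\quad\text{everywhere}.
\end{equation}

\emph{Step 2: the commutator.} Let $q=b+ia\in S(ww')$, where
\[
a=\varsigma\ang{z}\lambda^{-1}w^2,\qquad b=M\ang{z}^{1/2}\lambda^{-2}\sfp\,w^2 .
\]
Then $\frac12\{a,p_0\}=-\frac12H_{p_0}a=-w^2e$. By (W1) and \eqref{eq:p1},
\begin{align*}
\Re(q\#p_0)&\in bp_0+\tfrac12\{a,p_0\}+S(w^2\ang{z}^{-1/2}\lambda^{-1}),\\
\Re(q\#p_1)&\in b\Re p_1-a\Im p_1+S(w^2\ang{z}^{-3/4}\mu/\lambda)\subset S(w^2\ang{z}^{-1/2}\mu/\lambda).
\end{align*}
Therefore
\begin{equation}\label{eq:identity}
\Re(q\#p)\in w^2\big(M\ang{z}^{1/2}\sfp^2-e\big)+S(\kappa^2w^2).
\end{equation}
By \eqref{eq:positive}, the symbol $w^2(M\ang{z}^{1/2}\sfp^2-e-\epsilon/2)$ is nonnegative. It lies in $S(\kappa^2w^2/\hbar)$, because $\kappa^2/\hbar=\ang{z}^{1/2}\mu$. Also $\Op(w^2)-\Op(w)^2\in\Psi(\kappa^2w^2)$. Since $\Re\ang{\Op(q)Pu,u}=\ang{\Op(\Re(q\#p))u,u}$, Lemma~\ref{lem:sobolev}(b),(c) yields
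\begin{equation}\label{eq:almost}
\frac\epsilon2\|\Op(w)u\|^2\leq\Re\ang{\Op(q)Pu,u}+C\|u\|_{\kappa w}^2\leq C\|Pu\|_{w'}\|u\|_w+C\|u\|_{\kappa w}^2 .
\end{equation}

\emph{Step 3: absorption.} From $\mu\leq1+h\lambda$ we get $\kappa^2\leq h+\varrho^{-1/4}$. Take $\phi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. The symbols $\phi(\varrho/R)$, $R\geq1$, are bounded in $S(1)$. Thus $(1-\phi(\varrho/R))\kappa w$ is $O((h+R^{-1/4})^{1/2})$ in $S(w)$, while $\phi(\varrho/R)\kappa w\in S(\varrho^{-N})$ for each $R$. It follows that
\[
\|u\|_{\kappa w}^2\leq C(h+R^{-1/4})\|u\|_w^2+C_R\|Z_Nu\|^2 .
\]
Insert this in \eqref{eq:almost}, and take $R$ large and $h$ small. Every constant depends on $w$ only through $\epsilon$ and the constants in the definition of a weight.
\end{proof}

\subsection{Removing the remainder}

\begin{proposition}\label{prop:noremainder}
Let $w$ be an escape weight. There are $C,h_0>0$ such that $\|u\|_w\leq C\|Pu\|_{w'}$ for all $u\in\calS$ and $h<h_0$.
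\end{proposition}

\begin{proof}
If not, there are $h_n\to0$ and $u_n\in\calS$ with $\|u_n\|_w=1$ and $\|Pu_n\|_{w'}\to0$. Whatever acts on $u_n$ is evaluated at $h=h_n$. Fix $N$ so large that $\|Z_Nu_n\|\lesssim1$ and $\|Z_NPu_n\|\to0$.

\emph{Step 1: a nonzero limit.} Let $u_n^\pm=e^{\mp ic^2t}u_n$. By \eqref{eq:sizes},
\[
\|\ang{D}^{-N}\ang{z}^{-N}u_n^\pm\|\lesssim\|Z_Nu_n\|,\qquad
\|Z_{2N+2}u_n\|\lesssim\sum_\pm\|\ang{D}^{-N-1}\ang{z}^{-2N-2}u_n^\pm\| .
\]
By the first bound and Rellich's theorem, we may pass to a subsequence along which $u_n^\pm\to v_\pm$ in the norm on the right of the second bound. By \eqref{eq:commutator}, $\|Z_{2N+2}u_n\|$ stays bounded away from zero. So $v_+$ and $v_-$ are not both zero.

The first bound, applied to $Pu_n$, shows that $P_\pm u_n^\pm\to0$ in $\calS'$. By Lemma~\ref{lem:P}, $P_\pm^*\varphi\to\calN_\pm^*\varphi$ in $\calS$ for each $\varphi\in\calS$. Hence $\calN_\pm v_\pm=0$.

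\emph{Step 2: the limit obeys every escape weight.} Let $\tilde w$ be any escape weight for the same signs as $w$. Let $f(z)$ and $F(\zeta)$ be symbols, independent of $h$, such that $f(z)F(\zeta^\pm)\in S(\tilde w)$ for small $h$. We claim that
\begin{equation}\label{eq:claim}
f\,F(D)v_\pm\in L^2 .
\end{equation}
Take $\chi\in C_c^\infty(\R^{1+d})$ equal to $1$ near $0$, and for $R\geq1$ let
\[
A_R=\chi(z/R)f(z)F(D)\chi(R^{-2}D_t,R^{-1}D_x).
\]
The operator $e^{\pm ic^2t}A_Re^{\mp ic^2t}$ has left symbol
\[
\chi(z/R)f(z)F(\zeta^\pm)\chi\big(R^{-2}(\tau\mp c^2),R^{-1}\xi\big).
\]
For $h\leq1/R$ we have $\lambda\lesssim R$ and $\nu\lesssim R^2$ on its support, so this symbol is bounded in $S(\tilde w)$ independently of $R$. Since $\varrho\lesssim R^2$ on the support, there is $k=k(R)$ with $\tilde w\leq kw$ there. The weight $w_k$ of Lemma~\ref{lem:operations}(a) is then at least $\tilde w/2$ on the support. So the symbol is also bounded in $S(w_k)$ independently of $R$. By Proposition~\ref{prop:commutator} and $w_k\leq kw$, for large $n$,
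\[
\|A_Ru_n^\pm\|\leq C\|u_n\|_{w_k}\leq C\big(\|Pu_n\|_{w_k'}+\|Z_Nu_n\|\big)\leq C_k\|Pu_n\|_{w'}+C,
\]
with $C$ independent of $R$ and $n$. Letting $n\to\infty$ gives $\|A_Rv_\pm\|\leq C$. Letting $R\to\infty$ proves \eqref{eq:claim}.

\emph{Step 3: the limit vanishes.} For $0<\eta<1$, choose a smooth nonincreasing $\psi:\R\to[-1,0]$ that equals $0$ on $(-\infty,1-\eta]$ and $-1$ on $[1-\eta/2,\infty)$. By \eqref{eq:theta}, the order $\psi(\theta)$ satisfies \eqref{eq:order}. So, for large $K$,
\[
\tilde w=e^{-K\theta}\ang{z}^{\psi(\theta)}\lambda
\]
is an escape weight. Since $\tilde w\gtrsim\ang{z}^{-1}\lambda$, \eqref{eq:claim} gives
\begin{equation}\label{eq:v1}
\ang{z}^{-1}v_\pm\in L^2,\qquad \ang{z}^{-1}D_xv_\pm\in L^2 .
\end{equation}

Next, let $F\in C_c^\infty$ be supported in $\{|\zeta|\leq L\}$, $L\geq1$. Put $\eta=(1-L/\ang{L})/3$ and $\iota=\pm\varsigma_\pm$. Write $\omega=(\omega_t,\omega_x)$. On the support of $F(\zeta^\pm)$, for small $h$,
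\[
0<\iota\omega_t\leq2,\qquad |\omega_x|\leq|\xi|/\ang{\xi}\leq1-3\eta .
\]
If in addition $\iota t/\ang{z}\leq\eta$, then $\theta\leq1-\eta$, and so $\tilde w\gtrsim1$. We may therefore apply \eqref{eq:claim} with $f$ a smooth function of $\iota t/\ang{z}$ that equals $1$ below $\eta/2$ and $0$ above $\eta$. For each $T$, this $f$ equals $1$ on $\{\iota t<T\}$ outside a bounded set. Since $F(D)v_\pm$ is smooth,
\begin{equation}\label{eq:v2}
F(D)v_\pm\in L^2(\{\iota t<T\})\qquad\text{for all }F\in C_c^\infty,\ T\in\R .
\end{equation}
By \eqref{eq:v1}, \eqref{eq:v2} and Lemma~\ref{lem:unique}, $v_+=v_-=0$. This contradicts Step 1.
\end{proof}

\subsection{Invertibility}

For fixed $h$ we have $\lambda\asymp\mu\asymp\nu\asymp\ang{\zeta}$, with constants depending on $h$. So $\|\cdot\|_w$, for $w\asymp w_{m,\s,\ell}$, is a norm on the usual variable-order space $H_{\mathrm{sc}}^{m,\s}$. We use the following standard facts \cite{Vasy18}. This space is complete, $\calS$ is dense in it, and its dual under the $L^2$ pairing is $H_{\mathrm{sc}}^{-m,-\s}$. Bounded families in the scattering class $\Psi_{\mathrm{sc}}^{k,l}$ map it boundedly to $H_{\mathrm{sc}}^{m-k,\s-l}$.

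\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:order} and Proposition~\ref{prop:escape}, there is an escape weight $w\asymp w_{m,\s,\ell}$. By Proposition~\ref{prop:norms}, the two norms in \eqref{eq:main} are uniformly equivalent to $\|u\|_w$ and $\|Pu\|_{w'}$. So Proposition~\ref{prop:noremainder} gives \eqref{eq:main} for $u\in\calS$ and small $h$.

Fix such an $h$, and let $J_R=\chi(z/R)\chi(D/R)$, which maps $\calS'$ to $\calS$. The operators $J_R$ are bounded in $\Psi_{\mathrm{sc}}^{0,0}$, and the commutators $[P,J_R]$ are bounded in $\Psi_{\mathrm{sc}}^{1,-1}$. On $\calS$ they converge to $1$ and $0$, respectively. By density, every $u\in\mathcal{X}^{m,\s,\ell}$ satisfies
\[
\|J_Ru-u\|_w\to0,\qquad \|PJ_Ru-Pu\|_{w'}\to0 .
\]
Thus \eqref{eq:main} extends to $\mathcal{X}^{m,\s,\ell}$ with the same constant. In particular, $P$ is injective and has closed range.

A functional that annihilates the range is given by some $v$ with $\|v\|_{1/w'}<\infty$ and $P^*v=0$. The operator $P^*$ satisfies \eqref{eq:form} and \eqref{eq:coeff}, and $1/w'$ is an escape weight by Lemma~\ref{lem:operations}(b). After decreasing the bound on $h$, Proposition~\ref{prop:noremainder} and the same approximation give $v=0$. Hence $P$ is onto.
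\end{proof}

\appendix

\section{Index of notation}\label{app:notation}
\begin{itemize}
\item $\lambda,\mu,\nu$: the frequency weights \eqref{eq:lambda}. Also $\varrho=\ang{z}\lambda$ and $\hbar=\ang{z}^{-3/4}\lambda^{-1}$.
\item $S_\delta(w)$, $S(w)$, $\Psi(w)$: the symbol and operator classes of \S\ref{sec:calculus}. The coefficient classes $S^{-k}$ are defined in \S\ref{subsec:assumptions}.
\item $\|\cdot\|_w$: the Sobolev norm with weight $w$. Also $Z_N=\lambda(D)^{-N}\ang{z}^{-N}$ and $w'=\ang{z}\lambda^{-1}w$.
\item $\Sigma_\pm,\varsigma_\pm,\omega,\theta,\sH$: the mass shells and the data of the free flow, \S\ref{subsec:flow}.
\item $\calN_\pm$: the limiting Schr\"odinger operators \eqref{eq:N}.
\end{itemize}

\section{Uniqueness for the Schr\"odinger problem}\label{app:schr}

\begin{lemma}\label{lem:unique}
Let $\calN=\pm2D_t+\Delta_x-B^0\cdot D_x+V$, where $B^0,V\in S^{-1}$, $B^0$ is real and $\Im V\in S^{-2}$. Suppose that $v\in\calS'$ solves $\calN v=0$ and satisfies \eqref{eq:v1} and \eqref{eq:v2} for some sign $\iota$. Then $v=0$.
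\end{lemma}

\begin{proof}
Reflecting time if necessary, we take $\iota=+1$. Let $\chi\in C_c^\infty(\R^{1+d})$ equal $1$ near $0$. For $L\geq1$, put $\chi_L=\chi(D/L)$ and $v_L=\chi_Lv$. By \eqref{eq:v2}, all derivatives of $v_L$ lie in $L^2(\{t<T\})$ for every $T$. So the mass
\[
\mathcal{M}_L(t)=\int|v_L(t,x)|^2\,dx
\]
is $C^1$. It and its derivative are integrable near $t=-\infty$, and hence $\mathcal{M}_L(t)\to0$ as $t\to-\infty$.

Next we estimate
\[
f_L:=\calN v_L=-[B^0,\chi_L]\cdot D_xv+[V,\chi_L]v .
\]
For $a\in S^{-1}$, the mean value theorem and Peetre's inequality give
\[
\ang{z}\,|a(z)-a(z')|\,\ang{z'}\leq C|z-z'|\ang{z-z'}^2 .
\]
The kernel of $\chi_L$ is $L^{1+d}\check\chi(L(z-z'))$ with $\check\chi\in\calS$. By Young's inequality, $\ang{z}[a,\chi_L]\ang{z}$ has norm $O(1/L)$ on $L^2$. In the same way, $\ang{z}^{-1}\chi_L\ang{z}$ has norm $O(1)$. So \eqref{eq:v1} gives
\[
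\|\ang{z}f_L\|\leq C/L,\qquad \|\ang{z}^{-1}v_L\|\leq C .
\]

Multiply $\calN v_L=f_L$ by $\overline{v_L}$, integrate in $x$ and take imaginary parts. Since $B^0$ is real and $\operatorname{div}_xB^0,\Im V\in S^{-2}$,
\[
|\mathcal{M}_L'(t)|\leq C\ang{t}^{-2}\mathcal{M}_L(t)+\int|f_L|\,|v_L|\,dx .
\]
Gr\"onwall's inequality, started at $t=-\infty$, yields
\[
\sup_t\mathcal{M}_L(t)\leq C\|\ang{z}f_L\|\,\|\ang{z}^{-1}v_L\|\leq C/L .
\]
Since $v_L\to v$ in $\calS'$ as $L\to\infty$, we conclude that $v=0$.
\end{proof}

\end{document}
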